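\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{dsfont}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathds{E}}
\renewcommand{\P}{\mathds{P}}
\newcommand{\R}{\mathds{R}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\Sph}{\mathds{S}^{d-1}}
\newcommand{\1}{\mathds{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\cent}{\mathfrak{c}}
\newcommand{\IntMos}{\gamma^{(d)}}

\begin{document}

\title{A short proof of the tail bound for the number of facets of a Poisson hyperplane cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonnet, Calka and Reitzner proved that the typical cell of a stationary Poisson hyperplane tessellation in $\R^d$ has $n$ facets with probability less than $c^n n^{-2n/(d-1)}$, and that this probability is eventually zero or strictly decreasing. We give a short proof of both statements, with constants that depend on the dimension only.

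The proof removes one hyperplane from the process and applies the Mecke formula once. This gives a recurrence for the tail moments of the number of facets. No integration over tuples of halfspaces and no theorem on polytope approximation is needed. The geometric part is a packing of balls along a sphere.

We also prove the matching lower bound for well-spread directional distributions.
\end{abstract}

\section{Introduction}

A stationary Poisson hyperplane process cuts $\R^d$, $d\ge2$, into convex polytopes. The process is specified by an intensity $\gamma$ and a directional distribution $\varphi$, and the statistics of the polytopes are described by the \emph{typical cell} $Z$.

Several mean values of $Z$ are classical. For instance, the number $f(Z)$ of its facets has mean $2d$ for every $\varphi$. We refer to Schneider and Weil \cite[Chapter 10]{SW} and to Hug and Schneider \cite{HS} for this theory. The distribution of $f(Z)$ is harder to reach. Hilhorst and Calka \cite{HC} described its tail in the planar isotropic case. In arbitrary dimension the order of decay was found by Bonnet, Calka and Reitzner \cite{BCR}. The purpose of this note is to give a simpler proof of their main theorem.

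\begin{theorem}\label{thm:upper}
There is a constant $c_1>0$ such that, for all $n\ge d+1$,
\[
  \P(f(Z)=n)<c_1^n\,n^{-\frac{2n}{d-1}}.
\]
Moreover, there is an integer $n_0$ such that, for all $n\ge n_0$,
\[
  \P(f(Z)=n)\le\Big(1-\frac1n\Big)\,\P(f(Z)=n-1).
\]
In particular, from some index on, $\P(f(Z)=n)$ is either zero or strictly decreasing. Both $c_1$ and $n_0$ can be chosen to depend on $d$ only.
\end{theorem}

In \cite[Theorem 1.1]{BCR} the constants depend on $\varphi$. We remove this dependence by a linear change of coordinates.

A lower bound requires an assumption, because $f(Z)$ is bounded when $\varphi$ has finite support. As in \cite{BCR}, say that $\varphi$ is \emph{well spread} if, on some spherical cap, it dominates a positive multiple of the spherical Lebesgue measure. For completeness we also prove \cite[Theorem 1.2]{BCR}.

\begin{theorem}\label{thm:lower}
If $\varphi$ is well spread, there is a constant $c_2>0$, depending on $\varphi$, such that, for all $n\ge d+1$,
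\[
  \P(f(Z)=n)>c_2^n\,n^{-\frac{2n}{d-1}}.
\]
\end{theorem}

The proof of the upper bound in \cite{BCR} compares $\P(f(Z)=n)$ with $\P(f(Z)=n-1)$ by dropping one of the $n$ halfspaces that define a polytope. Both probabilities are first written as integrals over tuples of halfspaces, through a factorisation of a measure on polytopes into position, size and shape. Two estimates are then needed for a positive proportion of the facets. The first bounds the Hausdorff distance between the old and the new polytope, and is derived from an approximation theorem of Reisner, Sch\"utt and Werner \cite{RSW}. The second, of smaller order, bounds the increase of the measure of the hyperplanes hitting the polytope, and comes from a study of normal cones. The same scheme was adapted to Poisson--Voronoi cells in \cite[Chapter 5]{Bonnet}; see also \cite{BC}.

We keep from \cite{BCR} the idea of obtaining a recurrence by undoing a shallow cut. However, we remove the hyperplane from the \emph{process}, so that the cell merges with one of its neighbours. If the cell has at least $n$ facets, then the merged cell has at least $n-1$, and possibly many more. We make no attempt to control this excess. Instead we prove a recurrence for the tail moments
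\[
  T_n:=\E\big[f(Z)\,\1(f(Z)\ge n)\big],
\]
for which the excess is harmless. The integral representation and the second estimate are then unnecessary, and the first estimate is replaced by a direct count of thick neighbours. Nothing is lost, since the recurrence for $T_n$ implies the one for the point probabilities.

The two lemmas that we use are close to known results. Lemma \ref{lem:mean} is the first moment of Miles' complementary theorem \cite{Miles}; see also \cite{MZ,Cowan} and \cite[Theorem 2.2]{BCR}. We include a proof by thinning, for which we claim no novelty. Lemma \ref{lem:packing} plays the role of the results on dropping a facet in \cite{RSW,BCR}. Its proof borrows the device of following normal rays to a surrounding sphere, which is due to Dudley \cite{Dudley} and to Bronshtein and Ivanov \cite{BI}; see also \cite{HJ}. The results of \cite{BCR} on elongated cells and on big cells are not considered here.

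Section \ref{sec:setting} sets up the notation and computes the mean size of a cell with $n$ facets. Section \ref{sec:packing} contains the geometric lemma. Theorems \ref{thm:upper} and \ref{thm:lower} are proved in Section \ref{sec:many}.

\section{Notation and the mean $\Phi$-content}\label{sec:setting}

\subsection{Setting and notation}

For $u\in\Sph$ and $t\in\R$ put
\[
  H(u,t)=\{x:\langle x,u\rangle=t\},\qquad H^-(u,t)=\{x:\langle x,u\rangle\le t\}.
\]
Each hyperplane has two such representations, $(u,t)$ and $(-u,-t)$. For a nonempty compact convex set $K$ we write $D(K)$ for its diameter and $h(K,u)=\max_{x\in K}\langle x,u\rangle$ for its support function. The origin is $o$, and $\lambda_d$ is Lebesgue measure.

Let $\gamma>0$, and let $\varphi$ be an even probability measure on $\Sph$ that is not concentrated on a great subsphere. Let $\eta$ be a Poisson process of hyperplanes with intensity measure $\gamma\mu$, where
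\[
  \mu=\int_{\Sph}\int_0^\infty\1(H(u,t)\in\cdot)\dint t\dint\varphi(u).
\]
Since $\varphi$ is even, every measurable $g\ge0$ satisfies
\begin{equation}\label{eq:oriented}
  \int\sum_{(u,t):\,H(u,t)=H}g(u,t)\dint\mu(H)=\int_{\Sph}\int_\R g(u,t)\dint t\dint\varphi(u).
\end{equation}
In particular, the hyperplanes that meet $K$ have $\mu$-measure
\[
  \Phi(K):=\int_{\Sph}h(K,u)\dint\varphi(u),
\]
called the \emph{$\Phi$-content} of $K$. For segments, $\Phi([o,x])=\frac12\int|\langle x,u\rangle|\dint\varphi(u)$ is a norm in $x$. As $K$ contains a segment of length $D(K)$, we obtain
\begin{equation}\label{eq:diam}
  D(K)\le c_\varphi\,\Phi(K),\qquad\text{where }\ c_\varphi:=\Big(\min_{\|x\|=1}\Phi([o,x])\Big)^{-1}<\infty.
\end{equation}

Let $X(\eta)$ be the set of cells of the tessellation induced by $\eta$. Almost surely they are polytopes. Let $\cent(P)$ be the centroid of $P$. The cell intensity $\IntMos\in(0,\infty)$ and the typical cell $Z$ satisfy
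\begin{equation}\label{eq:typical}
  \E\sum_{P\in X(\eta)}\1(\cent(P)\in A)\,g(P)=\IntMos\lambda_d(A)\,\E g(Z)
\end{equation}
for Borel sets $A$ and measurable translation invariant $g\ge0$. The law of $f(Z)$ does not depend on the choice of centre function and, by scaling, it does not depend on $\gamma$. We write
\[
  q_n:=\P(f(Z)=n),\qquad W:=[0,1)^d.
\]

We shall use the classical mean value $\E f(Z)=2d$ \cite[Section 10.3]{SW} and the Mecke formula \cite[Theorem 4.1]{LP}, which states that for measurable $g\ge0$
\begin{equation}\label{eq:mecke}
  \E\sum_{H\in\eta}g(H,\eta\setminus\{H\})=\gamma\int\E\,g(H,\eta)\dint\mu(H).
\end{equation}

\subsection{The mean $\Phi$-content of a cell with $n$ facets}

\begin{lemma}\label{lem:mean}
For every $n$ we have $\gamma\,\E\big[\Phi(Z)\1(f(Z)=n)\big]=(n-d)\,q_n$.
\end{lemma}

\begin{proof}
Let $s>0$, and let $\eta'$ be an independent Poisson process with intensity measure $s\gamma\mu$. We compute in two ways the expected number of polytopes with $n$ facets and centroid in $W$ that are cells of both $\eta$ and $\eta\cup\eta'$.

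Given $\eta$, a cell $P$ of $\eta$ is a cell of $\eta\cup\eta'$ when no hyperplane of $\eta'$ cuts it. This has probability $e^{-s\gamma\Phi(P)}$. So the expected number is $\IntMos\,\E[e^{-s\gamma\Phi(Z)}\1(f(Z)=n)]$.

On the other hand, $\eta\cup\eta'$ has the law of $\eta$ scaled by $1/(1+s)$. It therefore has on average $(1+s)^d\IntMos q_n$ cells with $n$ facets and centroid in $W$. Such a cell is a cell of $\eta$ exactly when its $n$ facet hyperplanes belong to $\eta$. Given $\eta\cup\eta'$, the hyperplanes belong to $\eta$ independently with probability $1/(1+s)$ each. Hence
\[
  \E\big[e^{-s\gamma\Phi(Z)}\1(f(Z)=n)\big]=(1+s)^{d-n}q_n.
\]
Subtract both sides from $q_n$, divide by $s$ and let $s\downarrow0$, using monotone convergence.
\end{proof}

\section{A packing lemma}\label{sec:packing}

In the application of the next lemma, $K_i$ will be the union of a cell $P$ and its neighbour across the $i$-th facet. The lemma then says that few neighbours are thick.

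\begin{lemma}\label{lem:packing}
Let $P=\bigcap_{i=1}^mH^-(u_i,t_i)$ be a $d$-dimensional polytope with $m$ facets, and let $K_1,\dots,K_m$ be compact convex sets with
\[
  P\subset K_i\subset\bigcap_{j\ne i}H^-(u_j,t_j).
\]
Then, for every $\e>0$, at most $2d\,(10/\e)^{(d-1)/2}$ indices $i$ satisfy
\[
  h(K_i,u_i)-t_i>\e\,D(K_i).
\]
\end{lemma}

\begin{proof}
Let $I$ be the set of these indices. We may assume that $o\in P$ and $D(P)=1$. We may also assume that $\e<1$, since otherwise $I$ is empty.

For $i\in I$ choose $p_i\in P\cap H(u_i,t_i)$ and $z_i\in K_i$ with $\langle z_i-p_i,u_i\rangle>\e D(K_i)$. As $D(K_i)\ge1$, the point
\[
  x_i:=p_i+\frac{z_i-p_i}{D(K_i)}
\]
lies in $K_i$. It satisfies $\|x_i\|\le2$ and $\langle x_i,u_i\rangle>t_i+\e$. If $j\in I\setminus\{i\}$, then $x_j\in K_j\subset H^-(u_i,t_i)$, and so $\langle x_i-x_j,u_i\rangle>\e$.

Choose $s_i\ge1$ such that $y_i:=x_i+s_iu_i$ has norm $3$. The inequality $\|a+b\|^2\ge4\langle a,b\rangle$ gives, for distinct $i,j\in I$,
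\[
  \|y_i-y_j\|^2\ge4\langle x_i-x_j,\,s_iu_i-s_ju_j\rangle>4(s_i+s_j)\,\e\ge8\e.
\]
Thus the balls of radius $r=\sqrt{2\e}<\sqrt2$ around the points $y_i$ are disjoint. They lie in the shell $\{3-r\le\|y\|\le3+r\}$, and comparing volumes yields
\[
  |I|\le\frac{(3+r)^d-(3-r)^d}{r^d}\le2d\Big(\frac{3+r}{r}\Big)^{d-1}\le2d\Big(\frac{10}{\e}\Big)^{\frac{d-1}2}.\qedhere
\]
\end{proof}

\section{Cells with many facets}\label{sec:many}

Theorem \ref{thm:upper} rests on the following recurrence for $T_n=\sum_{k\ge n}kq_k$.

\begin{theorem}\label{thm:recurrence}
Let $c_3:=20\,(4d)^{2/(d-1)}c_\varphi$. Then, for all $n\ge1$,
\[
  T_n\le c_3\,n^{-\frac2{d-1}}\,T_{n-1}.
\]
\end{theorem}

We first deduce Theorem \ref{thm:upper}, then prove the recurrence, and finally turn to the lower bound.

\subsection{Deducing Theorem \ref{thm:upper} from Theorem \ref{thm:recurrence}}

Iterating the recurrence from $T_0=\E f(Z)=2d$, and using $n!>(n/e)^n$, we get for $n\ge d+1$
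\[
  q_n\le\frac{T_n}n\le\frac{2d}n\,c_3^n\,(n!)^{-\frac2{d-1}}<\big(2e^{\frac2{d-1}}c_3\big)^n\,n^{-\frac{2n}{d-1}}.
\]
This is the first assertion.

Next put $\theta_n:=c_3n^{-2/(d-1)}$, and choose $n_0$ so that $\theta_n\le\frac12$ for $n\ge n_0$. For these $n$,
\[
  T_n\le\theta_n\big((n-1)q_{n-1}+T_n\big)\le\theta_n(n-1)q_{n-1}+\tfrac12T_n.
\]
Since $nq_n\le T_n<\infty$, it follows that
\[
  q_n\le2\theta_n\Big(1-\frac1n\Big)q_{n-1}\le\Big(1-\frac1n\Big)q_{n-1}.
\]
This is the second assertion. The first inequality in this display also recovers the recurrence of \cite[Theorem 4.1]{BCR}.

So far the constants depend on $d$ and on an upper bound for $c_\varphi$. To make them independent of $\varphi$, consider the norm $N(x)=\gamma\Phi([o,x])$, which is the mean number of hyperplanes meeting $[o,x]$. Replacing $\eta$ by its image under an invertible linear map $L$ preserves the law of $f(Z)$ and replaces $N$ by $N\circ L^{-1}$. By John's theorem \cite{John}, every norm on $\R^d$ can be brought in this way to satisfy $\|x\|\le N(x)\le\sqrt d\,\|x\|$. For the transformed process, with $e_1,\dots,e_d$ the standard basis,
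\[
  c_\varphi\le\gamma\le\gamma\int_{\Sph}\sum_{k=1}^d|\langle e_k,u\rangle|\dint\varphi(u)=2\sum_{k=1}^dN(e_k)\le2d^{3/2}.
\]
This completes the proof of Theorem \ref{thm:upper}.\qed

\subsection{Proof of Theorem \ref{thm:recurrence}}

Fix $n\ge1$ and put $\e:=10\,(4d/n)^{2/(d-1)}$, so that the bound in Lemma \ref{lem:packing} equals $n/2$.

Consider a cell $P\in X(\eta)$ and one of its facets, with outer normal $u$, lying in the hyperplane $H=H(u,t)\in\eta$. Let $Q$ be the cell of $\eta\setminus\{H\}$ that contains $P$. It is the union of $P$ and a neighbouring cell, so it is a polytope. Moreover,
\begin{equation}\label{eq:merge}
  P=Q\cap H^-(u,t),\qquad\text{and therefore}\qquad f(Q)\ge f(P)-1.
\end{equation}
Call $(P,Q,u,t)$ a \emph{thin cut} if $f(P)\ge n$ and
\[
  0\le h(Q,u)-t\le\e D(Q).
\]
The left inequality always holds, since $P\subset Q$. We count thin cuts first by $P$ and then by $Q$. Let $M(A,B)$ be the expected number of thin cuts with $\cent(P)\in A$ and $\cent(Q)\in B$. By stationarity we have the usual mass transport identity
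\begin{equation}\label{eq:transport}
  M(W,\R^d)=\sum_{z\in\Z^d}M(W,W+z)=\sum_{z\in\Z^d}M(W-z,W)=M(\R^d,W).
\end{equation}

\emph{Counting by $P$.} The merged cell $Q$ lies on the same side as $P$ of every hyperplane of $\eta$ other than $H$. So Lemma \ref{lem:packing} applies to the $f(P)$ merged cells of $P$. It shows that each cell with $f(P)\ge n$ occurs in at least $f(P)-n/2\ge f(P)/2$ thin cuts. By \eqref{eq:typical},
\begin{equation}\label{eq:byP}
  M(W,\R^d)\ge\tfrac12\,\IntMos\,T_n.
\end{equation}

\emph{Counting by $Q$.} By \eqref{eq:merge}, a thin cut is determined by $(Q,u,t)$ and has $f(Q)\ge n-1$. With the abbreviation $\chi(Q):=\1(\cent(Q)\in W,\ f(Q)\ge n-1)$, this gives
\[
  M(\R^d,W)\le\E\sum_{H\in\eta}\ \sum_{Q\in X(\eta\setminus\{H\})}\chi(Q)\sum_{(u,t):\,H(u,t)=H}\1\big(0\le h(Q,u)-t\le\e D(Q)\big).
\]
Apply the Mecke formula \eqref{eq:mecke} and then \eqref{eq:oriented}. For fixed $Q$ and $u$, the variable $t$ ranges over an interval of length $\e D(Q)$. Hence the right-hand side equals
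\[
  \gamma\,\E\sum_{Q\in X(\eta)}\chi(Q)\,\e D(Q)=\e\,\IntMos\gamma\,\E\big[D(Z)\1(f(Z)\ge n-1)\big].
\]
By \eqref{eq:diam} and Lemma \ref{lem:mean} we conclude that
\begin{equation}\label{eq:byQ}
  M(\R^d,W)\le\e\,\IntMos c_\varphi\sum_{k\ge n-1}(k-d)\,q_k\le\e\,\IntMos c_\varphi\,T_{n-1}.
\end{equation}

Together, \eqref{eq:transport}, \eqref{eq:byP} and \eqref{eq:byQ} give $T_n\le2\e c_\varphi T_{n-1}$, as claimed.\qed

\subsection{Proof of Theorem \ref{thm:lower}}

As in \cite{BCR}, we perturb a polytope circumscribed about a ball. We take a ball of radius $n$, which lets us estimate a Poisson probability directly. We may assume that $\gamma=1$. All constants below are independent of $n$.

Write $C(z,r)=\{u\in\Sph:\|u-z\|\le r\}$. By assumption, $\varphi$ dominates a positive multiple of the spherical Lebesgue measure on some cap $C(z,2r)$ with $r<\frac12$. Being even, it does so on $C(-z,2r)$ as well. Choose linearly independent $z_1,\dots,z_d\in C(z,r)$, and let $z_{d+1}\in C(-z,r)$ be the unit vector in the direction of $-(z_1+\dots+z_d)$. The origin is interior to the convex hull of these $d+1$ points. So there is $a\in(0,1]$ with
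\begin{equation}\label{eq:span}
  \max_{k\le d+1}\langle x,z_k\rangle\ge a\|x\|\qquad\text{for all }x\in\R^d.
\end{equation}

Let $n\ge d+1$ and $\rho:=b\,n^{-1/(d-1)}$, where $0<b\le\min\{r,a/2\}$ is a small constant. For $b$ small enough, the points $z_1,\dots,z_{d+1}$ are at mutual distances at least $4\rho$. Also, $n$ caps of radius $4\rho$ cannot cover $C(z,r)$, since their total area is $O(b^{d-1})$. We can therefore add points $z_{d+2},\dots,z_n\in C(z,r)$ one at a time, keeping all mutual distances at least $4\rho$. The sets
\[
  S_i:=\big\{H(u,t):\ u\in C(z_i,\rho),\ n\le t\le(1+\rho^2)\,n\big\},\qquad i=1,\dots,n,
\]
are disjoint, and for some constant $c_4>0$
\[
  \mu(S_i)=n\rho^2\,\varphi(C(z_i,\rho))\ge c_4\,n^{-\frac2{d-1}}.
\]

Take any $H(u_i,t_i)\in S_i$ with $t_i>0$, for $i=1,\dots,n$, and let $P=\bigcap_iH^-(u_i,t_i)$. For $i\ne j$ we have $\|u_i-u_j\|\ge2\rho$, so
\[
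  \langle t_iu_i,u_j\rangle\le(1+\rho^2)(1-2\rho^2)\,n<n\le t_j.
\]
Thus the point $t_iu_i$ of the $i$-th hyperplane is interior to all the other halfspaces, and $P$ has exactly $n$ facets. For $x\in P$, \eqref{eq:span} gives
\[
  \tfrac a2\|x\|\le(a-\rho)\|x\|\le\max_{k\le d+1}\langle x,u_k\rangle\le2n.
\]
So $P$ lies in the ball $B$ with centre $o$ and radius $4n/a$, for which $\Phi(B)=4n/a$. Every hyperplane in $S_1\cup\dots\cup S_n$ meets $B$.

Consider the event that $\eta$ has exactly one hyperplane in each $S_i$ and no other hyperplane meeting $B$. On this event there is a cell with $n$ facets and centroid in $B$. Hence, by \eqref{eq:typical},
\[
  \IntMos\lambda_d(B)\,q_n\ge e^{-\Phi(B)}\prod_{i=1}^n\mu(S_i)\ge\big(c_4e^{-4/a}\big)^n\,n^{-\frac{2n}{d-1}}.
\]
Since $\IntMos\lambda_d(B)$ is a constant multiple of $n^d$, the theorem follows.\qed

\end{document}
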